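\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title{Couplings of the Kolmogorov diffusion:\\
short proofs from a scalar martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kolmogorov diffusion consists of a Brownian motion and finitely many of
its iterated time integrals. Banerjee and Kendall proved that it has no
Markovian maximal coupling and no efficient Markovian coupling strategy.
We obtain both statements from one short argument, which uses only the
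Cauchy--Schwarz inequality and the fact that the difference of the driving
Brownian motions is a martingale. The argument gives more: from every pair of
distinct starting points, the coupling time \(\tau\) of every Markovian
coupling satisfies \(\limsup_{t\to\infty}\sqrt t\,\Prob{\tau>t}=\infty\).
We deduce that there is no optimal Markovian coupling, now for any number of
integrals and any pair of distinct starting points. Finally we show that the
finite-look-ahead coupling of Banerjee and Kendall amounts to a single
reflection of a scalar Brownian motion, from which its efficiency follows in
a few lines.
\end{abstract}

\noindent\emph{Keywords:} efficient coupling; finite-look-ahead coupling;
immersed coupling; Kolmogorov diffusion; Markovian coupling; maximal coupling;
optimal Markovian coupling; reflection coupling.

\section{Introduction}\label{sec:intro}

This note revisits the study by Banerjee and Kendall \cite{BK16} of how fast
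two Kolmogorov diffusions can be made to meet. Our aim is to prove their
conclusions by elementary means. No result of \cite{BK16} is assumed. We first
fix the process and the terminology, and then describe what is to be proved.

\subsection{The Kolmogorov diffusion}

Fix \(k\geq1\). The \emph{Kolmogorov diffusion of index \(k\)} is the process
\(I=(I_0,\ldots,I_k)^\top\) given by
\[
 \dd I_0=\dd B\,,\qquad \dd I_r=I_{r-1}\,\dd t\quad(1\leq r\leq k)\,,
\]
where \(B\) is a standard real Brownian motion. Throughout, \(I\) and \(I'\)
are two copies, driven by \(B\) and \(B'\) and begun at \(x\neq x'\). We write
\[
 z=x-x'\,,\qquad \Delta=I-I'\,,\qquad
 \tau=\inf\{t\geq0:\Delta(s)=0\text{ for all }s\geq t\}\,.
\]
The first two coordinates of \(\Delta\) are denoted by \(U\) and \(V\). Thus
\[
 U(t)=z_0+B(t)-B'(t)\,,\qquad V(t)=z_1+\int_0^tU(s)\,\dd s\,.
\]

\subsection{Maximal, efficient and optimal couplings}

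Let \(d_t\) be the total variation distance between the laws of \(I(t)\) and
\(I'(t)\). Every coupling satisfies \(\Prob{\tau>t}\geq d_t\). A coupling is
\emph{maximal} if equality holds for all \(t>0\), a notion due to Griffeath
\cite{Griffeath}. It is \emph{efficient} if \(\Prob{\tau>t}/d_t\) is bounded
over \(t>0\); this is the definition of \cite{BK16}, which builds on
\cite{BurdzyKendall}. So maximal couplings are efficient. An \emph{efficient
coupling strategy} supplies an efficient coupling for each pair \(x\neq x'\).

A coupling is \emph{immersed}, or co-adapted, if \(B\) and \(B'\) are Brownian
motions with respect to one common filtration. It is \emph{Markovian} if, in
addition, \((I,I')\) is a Markov process, not necessarily time-homogeneous.
The basic examples are \emph{reflection} coupling, \(\dd B'=-\dd B\), and
\emph{synchronous} coupling, \(\dd B'=\dd B\). By alternating between these,
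Ben Arous, Cranston and Kendall \cite{BCK} achieved \(\tau<\infty\) almost
surely for \(k=1\), and Kendall and Price \cite{KendallPrice} did so for all
\(k\). A Markovian coupling is \emph{optimal} if it minimizes
\(\Prob{\tau>t}\) among Markovian couplings for all \(t>0\) at once.

\subsection{Questions}\label{sec:questions}

The following questions are answered in \cite{BK16}.
\begin{itemize}
\item[Q1:] \emph{Can a Markovian coupling be maximal?}
No, for any \(k\) and any \(x\neq x'\). The proof rests on two structural
lemmas for Markovian maximal couplings from \cite{BK17}. It continues with a
small-time analysis of the hyperplanes on which the two transition densities
agree, and a separate reduction when \(z_k=0\).
\item[Q2:] \emph{Can a Markovian coupling strategy be efficient?}
No. The proof bounds \(\Prob{\tau>t}\) below by a multiple of \(t^{-1/2}\).
This excludes efficiency only when \(z_0=0\), so it does not settle Q1.
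Bou-Rabee, Cox and Schieven \cite{BCS} have recently adapted this argument to
kinetic Langevin diffusions.
\item[Q3:] \emph{Can a Markovian coupling strategy be optimal?}
No, when \(k=1\). The proof uses the explicit law of the area under a Brownian
path up to first passage.
\item[Q4:] \emph{Does a finite amount of look-ahead restore efficiency?}
Yes. The proof uses an infinite-dimensional Brownian motion built from the
Karhunen--Lo\`eve expansion, an eigenvector analysis of a matrix recursion,
and a comparison process when \(z_0=0\). Related couplings on the Heisenberg
group appear in \cite{BGM}.
\end{itemize}

Section~\ref{sec:calcs} records the Gaussian formula for \(d_t\).
Section~\ref{sec:markov} begins with our main result,
Theorem~\ref{thm:main}, which answers Q1 and Q2 together and for all starting
points. From Section~\ref{sec:calcs} this needs only the bound
\(d_t=O(t^{-1/2})\). The rest of Section~\ref{sec:markov} answers Q3 for every
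\(k\) (Theorem~\ref{thm:optimal}). Section~\ref{sec:look-ahead} answers Q4,
for the same coupling as in \cite{BK16} (Theorem~\ref{thm:look-ahead}), and
does not depend on Section~\ref{sec:markov}. Section~\ref{sec:conc} mentions
what remains open.

\section{Gaussian calculations}\label{sec:calcs}

Write the defining equations as \(\dd I=AI\,\dd t+e_0\,\dd B\), where
\(e_0=(1,0,\ldots,0)^\top\) and \(A\) is the shift matrix. Put
\[
 g(t)=e^{-tA}e_0=\Big(1,\,-t,\,\ldots,\,\frac{(-t)^k}{k!}\Big)^{\!\top}.
\]
Then \(e^{-tA}I(t)=x+\int_0^tg\,\dd B\). Since \(g\) is smooth, the integral
is defined path by path, so under any coupling
\begin{equation}\label{eq:Z}
 Z(t):=e^{-tA}\Delta(t)=z+\int_0^tg\,\dd U\,.
\end{equation}
In particular \(Z\) is constant during synchronous coupling.

For a bounded interval \(J\) of positive length, define
\[
 Q_J=\int_Jg\,g^\top\dd t\,,\qquad \|w\|_J^2=w^\top Q_J^{-1}w
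 \quad(w\in\Reals^{k+1})\,.
\]
The matrix \(Q_J\) is positive-definite, because a non-zero polynomial cannot
vanish on \(J\). Enlarging \(J\) increases \(Q_J\), and so decreases the norm
\(\|\cdot\|_J\).

The vectors \(e^{-tA}I(t)\) and \(e^{-tA}I'(t)\) are Gaussian, with means
\(x,x'\) and common covariance \(Q_{[0,t]}\). Hence, with \(N\) standard
normal,
\begin{equation}\label{eq:TV}
 d_t=\Prob{|N|\leq\tfrac12\|z\|_{[0,t]}}\,.
\end{equation}
Let \(D(t)=\operatorname{diag}(1,t,\ldots,t^k)\). From \(g(ts)=D(t)g(s)\) we
get \(Q_{tJ}=tD(t)Q_JD(t)\), that is,
\begin{equation}\label{eq:scaling}
 \|w\|_{tJ}=t^{-1/2}\,\|D(1/t)w\|_J\,.
\end{equation}
It follows that
\begin{equation}\label{eq:rate}
 d_t\leq\|z\|_{[0,t]}=O(t^{-1/2})\qquad\text{as }t\to\infty\,.
\end{equation}
All norms on \(\Reals^{k+1}\) are equivalent, so \eqref{eq:scaling} also gives,
for any two intervals \(J\) and \(J'\),
\begin{equation}\label{eq:compare}
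 \|w\|_{tJ}\leq C(J,J')\,\|w\|_{tJ'}\qquad
 \text{for all }t>0\text{ and all }w\,.
\end{equation}

\section{Markovian couplings}\label{sec:markov}

\subsection{Markovian couplings are neither efficient nor maximal}

Here is the idea. If \(\Prob{\tau>t}=O(t^{-1/2})\), then the martingale \(U\)
is bounded in \(L^1\). After a late time it therefore spends very little of
its \(L^1\) mass on changing sign. But \(V\) can reach zero only if the
positive and negative areas under \(U\) cancel.

The quantity \(\mathbb{E}|U(t)|\) already appears in the answer to Q2 in
\cite{BK16}, and its connection with the tail of the quadratic variation is
classical \cite{AGY,LiptserNovikov}. The step we add is the use of \(V\) in
\eqref{eq:cancel}.

\begin{theorem}\label{thm:main}
For every \(k\geq1\) and every \(x\neq x'\), every immersed coupling satisfies
\[
 \limsup_{t\to\infty}\ \sqrt t\;\Prob{\tau>t}=\infty\,.
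\]
\end{theorem}

\begin{proof}
Suppose instead that \(\Prob{\tau>t}\leq Ct^{-1/2}\) for all \(t>0\). The
process \(U\) is a square-integrable martingale. Its quadratic variation grows
at rate at most \(4\), and does not grow after \(\tau\). Therefore
\[
 \Expect{U(t)^2}\leq z_0^2+4\,\Expect{t\wedge\tau}\leq z_0^2+8C\sqrt t\,.
\]
By the Cauchy--Schwarz inequality, there is a constant \(K\) such that
\begin{equation}\label{eq:CS}
 \Expect{|U(t)|\,;\,\tau>T}\leq K\,(t/T)^{1/4}\qquad(1\leq t\leq T)\,.
\end{equation}
Taking \(T=t\) shows that the non-decreasing function \(m(t)=\mathbb{E}|U(t)|\)
is bounded by \(K\). Let \(m_\infty\) be its limit.

Fix \(s\geq1\), and let \(\sigma=\pm1\) be the sign of \(U(s)\), with
\(\sigma=1\) if \(U(s)=0\). Let \(T>s\). If \(\tau\leq T\) then \(V(T)=0\), so
\(\int_s^T\sigma U\,\dd t=-\sigma V(s)\). Since \(|U|-\sigma U\geq0\), we have
in all cases
\begin{equation}\label{eq:cancel}
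 \mathbf{1}_{\{\tau\leq T\}}\int_s^T|U|\,\dd t
 \;\leq\;|V(s)|+\int_s^T\big(|U|-\sigma U\big)\,\dd t\,.
\end{equation}
Take expectations. On the right, the martingale property gives
\(\Expect{\sigma U(t)}=m(s)\) for \(t\geq s\). On the left, fix
\(\delta\in(0,1)\), keep only the times \(t\in[s,\delta T]\), and use
\eqref{eq:CS}. For \(T>s/\delta\) this yields
\[
 (\delta T-s)\big(m(s)-K\delta^{1/4}\big)
 \;\leq\;\mathbb{E}|V(s)|+T\big(m_\infty-m(s)\big)\,.
\]
Divide by \(T\), let \(T\to\infty\), and then let \(s\to\infty\). We obtain
\(m_\infty\leq K\delta^{1/4}\) for every \(\delta\in(0,1)\), so
\(m_\infty=0\). Thus \(U\equiv0\) almost surely. Then \(\Delta(t)=e^{tA}z\)
never vanishes, so \(\tau=\infty\), a contradiction.
\end{proof}

Comparison with \eqref{eq:rate} answers Q1 and Q2.

\begin{corollary}\label{cor:main}
For the Kolmogorov diffusion of any index \(k\geq1\), and from any pair of
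distinct starting points, no immersed coupling is efficient. In particular
there is no Markovian maximal coupling from any such pair, and there is no
efficient Markovian coupling strategy.
\end{corollary}

\subsection{Markovian couplings are not optimal}

As in \cite{BK16}, we compare a supposedly optimal coupling with couplings
designed for one deadline \(T\). (Coupling before an exponential deadline is
studied in \cite{JansonsMetcalfe}.) Thanks to Theorem~\ref{thm:main}, a
failure probability of order \(T^{-1/2}\) is now enough, and this can be
obtained from first-moment estimates.

By a \emph{switching rule} we mean a choice between reflection and synchronous
coupling that depends only on \((t,\Delta(t))\). The rule in the next lemma
removes the coordinates of the discrepancy one at a time, each in a short
window in which the other coordinates hardly move.

\begin{lemma}\label{lem:step}
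For each \(\varepsilon>0\) there is a constant \(C_\varepsilon\) with the
following property. For each \(L>0\) there is a switching rule on \([0,L]\),
and an event \(G\) determined by time \(L\), such that for every initial
discrepancy \(z\)
\[
 \Prob{G^c}\leq C_\varepsilon\|z\|_{[0,L]}\,,\qquad
 \Expect{\|\Delta(L)\|_{[0,L]}\,;\,G}\leq\varepsilon\,\|z\|_{[0,L]}\,.
\]
\end{lemma}

\begin{proof}
The process \(L^{-1/2}D(1/L)I(Lt)\) is again a Kolmogorov diffusion, so by
\eqref{eq:scaling} we may take \(L=1\). Let \(s_i=i/(k+1)\) for
\(0\leq i\leq k\), and let \(p_0,\ldots,p_k\) be the Lagrange polynomials for
these nodes. The vectors \(g(s_i)\) form a basis, and
\(g(t)=\sum_ip_i(t)g(s_i)\). Use superscripts for coordinates in this basis,
and put \(|w|=\sum_i|w^i|\). Then \eqref{eq:Z} reads \(\dd Z^i=p_i\,\dd U\).

Take \(\eta<1/(k+1)\) so small that \(p_i\geq\frac12\) on
\(J_i=[s_i,s_i+\eta]\) for each \(i\). The rule is to reflect when
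\(t\in J_i\) and \(Z^i(t)\neq0\), and to couple synchronously at all other
times. Thus, during \(J_i\), the coordinate \(Z^i\) is a Brownian motion run
at rate \(4p_i^2\geq1\) and absorbed at zero. Writing
\(a_i=\mathbb{E}|Z^i(s_i)|\), the martingale property and the reflection
principle give
\[
 \mathbb{E}|Z^i(t)|=a_i\quad(t\in J_i)\,,\qquad
 \Prob{Z^i(s_i+\eta)\neq0}\leq a_i/\sqrt\eta\,.
\]

For \(j\neq i\), let \(R_{ij}\) be the increment of \(Z^j\) over \(J_i\). On
\(J_i\) we have \(\dd Z^j=q\,\dd Z^i\), where \(q=p_j/p_i\) is smooth and
\(q(s_i)=0\). Integration by parts gives
\[
 R_{ij}=q(s_i+\eta)Z^i(s_i+\eta)-\int_{J_i}q'Z^i\,\dd t\,,
 \qquad\text{so}\qquad \mathbb{E}|R_{ij}|\leq c\,\eta\,a_i\,,
\]
with \(c\) depending only on \(k\). Since \(Z^j(s_j)=z^j+\sum_{i<j}R_{ij}\),
the sum \(a=\sum_ia_i\) satisfies \(a\leq|z|+ck\eta\,a\). Hence
\(a\leq2|z|\) once \(ck\eta\leq\frac12\).

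Let \(G\) be the event that \(Z^i(s_i+\eta)=0\) for all \(i\). On \(G\) we
have \(Z^j(1)=\sum_{i>j}R_{ij}\). Therefore
\[
 \Prob{G^c}\leq2|z|/\sqrt\eta\,,\qquad
 \Expect{|Z(1)|\,;\,G}\leq2ck\eta\,|z|\,.
\]
As \(\Delta(1)=e^AZ(1)\), and all norms are equivalent, it remains only to
choose \(\eta\) small.
\end{proof}

\begin{theorem}\label{thm:optimal}
There is a constant \(C\), depending only on \(k\), such that for each \(T>0\)
and each \(x\neq x'\) some Markovian coupling satisfies
\begin{equation}\label{eq:deadline}
 \Prob{\tau>T}\leq C\,\|z\|_{[0,T]}\,.
\end{equation}
Consequently there is no optimal Markovian coupling, for any index \(k\geq1\)
and any pair of distinct starting points.
\end{theorem}

\begin{proof}
By \eqref{eq:compare} there is a constant \(\kappa\) with
\(\|w\|_{[0,L/2]}\leq\kappa\|w\|_{[0,L]}\) for all \(L\) and \(w\). Put
\(L_n=2^{-n}T\) and \(t_n=T-L_n\). For \(n\geq1\), use the rule of
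Lemma~\ref{lem:step} with \(\varepsilon=1/(2\kappa)\) on the interval
\([t_{n-1},t_n]\), which has length \(L_n\). Let \(G_n\) be the corresponding
event. Couple synchronously after \(T\).

By L\'evy's characterization, \(B'=\int\pm\,\dd B\) is a Brownian motion in
the filtration of \(B\). The future of \((I,I')\) after any time is a function
of that time, the current state and the future increments of \(B\). So the
coupling is Markovian.

Set
\[
 b_n=\Expect{\|\Delta(t_n)\|_{[0,L_{n+1}]}\,;\,G_1\cap\cdots\cap G_n}\,,
 \qquad b_0=\|z\|_{[0,T/2]}\leq\kappa\|z\|_{[0,T]}\,.
\]
Conditioning at time \(t_{n-1}\) and applying the lemma gives
\[
 b_n\leq\tfrac12b_{n-1}\,,\qquad
 \Prob{G_1\cap\cdots\cap G_{n-1}\cap G_n^c}\leq C_\varepsilon b_{n-1}\,.
\]
Thus \(G=\bigcap_nG_n\) satisfies \(\Prob{G^c}\leq2C_\varepsilon b_0\).
Moreover \(\|\cdot\|_{[0,T]}\leq\|\cdot\|_{[0,L_{n+1}]}\), so path continuity
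and Fatou's lemma give
\(\Expect{\|\Delta(T)\|_{[0,T]}\,;\,G}\leq\lim_nb_n=0\). Hence \(\tau\leq T\)
almost surely on \(G\), which proves \eqref{eq:deadline}.

An optimal Markovian coupling would satisfy \eqref{eq:deadline} for every
\(T\). By \eqref{eq:rate}, this contradicts Theorem~\ref{thm:main}.
\end{proof}

The same proof shows that no coupling is optimal within the larger class of
immersed couplings.

\section{The finite-look-ahead coupling is efficient}\label{sec:look-ahead}

Fix \(\alpha>1\), put \(S_0=0\) and \(S_n=\alpha+\cdots+\alpha^n\), and
consider the blocks \(J_n=[S_{n-1},S_n]\). The coupling of
\cite[Section~4]{BK16} reflects one Gaussian coordinate of the noise on each
block, in an auxiliary ``algorithmic time''. We describe it in the coordinates
\eqref{eq:Z}, where the discrepancy at the end of each block is simply a
multiple of \(z\).

Define
\[
 \ell_n=\|z\|_{J_n}\,,\qquad
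 h_n=\ell_n^{-1}\,\big(g^\top Q_{J_n}^{-1}z\big)\,\mathbf{1}_{J_n}\,,\qquad
 \theta_n=\sum_{j=1}^n\ell_j^{-2}\,,\qquad\theta_0=0\,.
\]
The functions \(h_n\) are orthonormal in \(L^2(0,\infty)\), and
\begin{equation}\label{eq:control}
 \int g\,h_n\,\dd t=z/\ell_n\,.
\end{equation}
(Up to a scalar, \(h_n\) is the classical minimum-energy control. For its use
in coupling at a fixed time see \cite{BCS}, and see \cite{ABBF} for a related
construction on Carnot groups.) By orthonormality, a Brownian motion can be
written as
\begin{equation}\label{eq:split}
 B(t)=B^\perp(t)+\sum_nN_n\int_0^th_n\,\dd s\,,
\end{equation}
where the variables \(N_n=\int h_n\,\dd B\) are independent standard normals,
independent of the process \(B^\perp\). The sum is finite for each \(t\).

Take \(B^\perp\) and an independent scalar Brownian motion \(W\). Let \(\rho\)
be the time at which \(W\) first hits \(-\frac12\). By the reflection
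principle, \(W'(\theta)=W(\theta)-2W(\theta\wedge\rho)\) is also a Brownian
motion. Put
\[
 N_n=\ell_n\big(W(\theta_n)-W(\theta_{n-1})\big)\,,\qquad
 N_n'=\ell_n\big(W'(\theta_n)-W'(\theta_{n-1})\big)\,.
\]
Each of these two sequences consists of independent standard normals,
independent of \(B^\perp\). Substituting them in \eqref{eq:split}, with the
same \(B^\perp\), defines Brownian motions \(B\) and \(B'\). This is the
\emph{finite-look-ahead coupling}. By \eqref{eq:Z} and \eqref{eq:control},
\begin{equation}\label{eq:line}
 Z(S_n)=\Big(1+\sum_{j\leq n}\frac{N_j-N_j'}{\ell_j}\Big)z
 =\big(1+2W(\theta_n\wedge\rho)\big)\,z\,.
\end{equation}
The look-ahead is confined to the current block. Indeed, the paths up to
\(S_n\) use only \(W\) on \([0,\theta_n]\) and \(B^\perp\) on \([0,S_n]\). The
later increments of \(B\) are independent of these, and so are those of
\(B'\).

\begin{remark}
This is the coupling of \cite{BK16}. On each block, that coupling shares all
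Gaussian coordinates of the noise except one, which is reflected in
algorithmic time until the two endpoints agree. The reflected coordinate is
proportional to \(\mu^\top\Sigma^{-1}\xi\). Here \(\xi\) is the noise in the
endpoint, \(\Sigma\) is its covariance, and \(\mu\) is the difference of the
conditional means of the endpoints. This expression is unchanged when the
endpoints are multiplied by \(e^{-S_nA}\), so it equals
\(Z(S_{n-1})^\top Q_{J_n}^{-1}\int_{J_n}g\,\dd B\). Before coupling, this is a
positive multiple of \(N_n\), by \eqref{eq:line} and induction on \(n\).
\end{remark}

\begin{theorem}\label{thm:look-ahead}
For every \(k\geq1\) and \(\alpha>1\), the finite-look-ahead coupling is an
efficient coupling strategy. Moreover \(\Prob{\tau>t}\leq C\,d_t\) for all
\(t\geq\alpha\), where \(C\) depends only on \(k\) and \(\alpha\).
\end{theorem}

\begin{proof}
By \eqref{eq:line}, \(Z(S_n)=0\) exactly when \(\rho\leq\theta_n\). In that
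case \(N_j=N_j'\) for all \(j>n\), so the diffusions stay together after
\(S_n\). Since \(\theta_n\geq\ell_n^{-2}\),
\begin{equation}\label{eq:exact}
 \Prob{\tau>S_n}=\Prob{\rho>\theta_n}
 =\Prob{|N|\leq\tfrac12\theta_n^{-1/2}}
 \leq\Prob{|N|\leq\tfrac12\ell_n}\,.
\end{equation}
Let \(S_n\leq t<S_{n+1}\) with \(n\geq1\). From \(S_n=\alpha(S_{n-1}+1)\) we
get \(J_n\supseteq S_n[1/\alpha,1]\) and \([0,t]\subseteq S_n[0,2\alpha]\). By
\eqref{eq:compare}, there is \(C=C(k,\alpha)\geq1\) with
\[
 \ell_n\leq\|z\|_{S_n[1/\alpha,1]}\leq C\,\|z\|_{S_n[0,2\alpha]}
 \leq C\,\|z\|_{[0,t]}\,.
\]
The function \(u\mapsto\Prob{|N|\leq u}\) is concave on \([0,\infty)\) and
vanishes at zero. So \eqref{eq:exact} and \eqref{eq:TV} give
\(\Prob{\tau>t}\leq C\,d_t\). For \(t<S_1=\alpha\) it suffices to note that
\(d_t\geq d_\alpha>0\).
\end{proof}

Observed at the times \(S_n\), this coupling is an iterated one-shot coupling
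of a linear Gaussian chain. Exact formulae of the type \eqref{eq:exact} for
such couplings are due to Bou-Rabee, Cox and Schieven \cite{BCS}, following
Durmus and Moulines \cite{DurmusMoulines}.

\section{Conclusion}\label{sec:conc}

The obstruction to fast Markovian coupling lies in the first two coordinates:
a martingale with bounded volatility cannot bring both itself and its time
integral to rest with a failure probability of order \(t^{-1/2}\) at all times
(Theorem~\ref{thm:main}). This one fact excludes maximal, efficient and
optimal Markovian couplings from every pair of distinct starting points.

The obstruction concerns all times taken together. By \eqref{eq:TV} and
Theorem~\ref{thm:optimal}, at any one prescribed time a Markovian coupling can
come within a constant factor of the total variation distance. With
look-ahead, a single coupling does so at all times
(Theorem~\ref{thm:look-ahead}). We have not determined how slowly
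\(\sqrt t\,\Prob{\tau>t}\) can grow for a single Markovian coupling. Nor have
we addressed the question, raised in \cite{BK16}, of whether a uniformly
bounded look-ahead can be efficient.

\end{document}
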